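# Estimating the time-to-cure without an excess hazard model and without a life table

Claude

*Autonomous unpublished manuscript*

**Abstract.** The time-to-cure is the delay after which cancer patients no longer have an excess risk of death. It is currently estimated by fitting a parametric excess hazard on top of a life table. We show that neither ingredient is needed. We let the background hazard be an unknown function of attained age, and we only bound how fast the excess hazard may fall to zero. The time-to-cure may be linear in the covariates, or any smooth function of age at diagnosis. By comparing patients of equal attained age, we obtain confidence intervals that are valid for every sample size, and an estimator that needs no information on the shape of the excess hazard. For every admissible shape, both are optimal up to a constant factor, with no logarithmic loss, even among procedures that know the true life table. We also prove that cure cannot be certified without a prior bound on the speed of decline. The results cover flexible excess hazards and a random time-to-cure, and they give a test of cure by a given date.

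## 1 Background

Cure models go back to Boag (1949), and they are now routinely applied to cancer registry data through net survival (Andersson et al., 2011). They were built to estimate how many patients are cured. Patients, insurers and legislators also need to know when. Dal Maso et al. (2014), Boussari et al. (2018) and Jakobsen et al. (2020) answer with the time at which some function of a fitted model crosses a chosen cut-off. Boussari et al. (2021) removed the cut-off by making the time-to-cure a model parameter.

We first recall their setting. A patient has covariates $W=(A,Z)$, where $A$ is the age at diagnosis. Given $W=w=(a,z)$, the hazard of death at time $t$ since diagnosis is

$$\lambda_{\rm obs}(t|w)=\lambda_{\rm pop}(a+t|w)+\lambda_{\rm exc}(t|w), \tag{1}$$

where $\lambda_{\rm pop}$ is read from a life table at the attained age $a+t$. The time-to-null-excess-hazard (TNEH) is the time $\tau(w)$ from which $\lambda_{\rm exc}$ vanishes. Their beta–TNEH model takes $\tau$ linear in the covariates and

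$$\lambda_{\rm exc}(t|w)=\{t/\tau(w)\}^{\gamma(w)-1}\{1-t/\tau(w)\}^{\beta-1},\qquad 0<t<\tau(w). \tag{2}$$

They leave three problems open: allowing more flexible hazards, testing whether cure occurs by a given date, and letting the TNEH be random.

A fourth problem is the life table. Cancer patients often differ from the general population in their mortality from other causes. The excess over the table then never vanishes, even after cure. The available corrections are parametric (Phillips, Coldman, and McBride, 2002; Rubio et al., 2019; Botta et al., 2023). Hiabu, Nielsen, and Scheike (2019) separate age and duration effects without a table, but they assume additivity and estimate cumulative effects rather than a time-to-cure.

The closest theory concerns the point at which a regression function leaves its baseline (Mallik et al., 2011; Vogt and Dette, 2015). For a departure of order $\beta-1$, Mallik, Banerjee, and Sen (2013) obtain the rate $n^{-1/(2\beta-1)}$ and asymptotic intervals, with tuning that depends on the order. Hušková, Neumeyer, and Selk (2026) compare several further estimators, the best of which reaches this rate up to a diverging factor. Analogous exponents arise for level sets and baseline zones (Tsybakov, 1997; Mallik, Banerjee, and Woodroofe, 2013). Singh, Scott, and Nowak (2009) adapt to the order for level sets, up to logarithmic factors. In these works the baseline is a constant.

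The exponents are therefore familiar. What this paper adds is that they are attained when the baseline is an unknown function and the shape of the decline is unknown, with no logarithmic loss and with finite-sample two-sided coverage. To our knowledge, it also gives the first nonparametric inference for the TNEH.

Section 2 presents the model and the procedure. Section 3 states the main results, Section 4 applies them to the three open problems, and Section 5 discusses limitations. The proofs are in the Appendix.

## 2 A cure model with unspecified excess and background hazards

### 2.1 Model specification

Fix times $0\le t_0<t_1<t_2<t_3$. We observe $2n$ independent copies of $(T,\Delta,W)$, where $T\le t_3$ is the follow-up time and $\Delta$ indicates death. Death and censoring times are independent given $W$. The hazard is integrable on $[0,t_3]$ and otherwise arbitrary before $t_0$. For $t>t_0$,

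$$\lambda_{\rm obs}(t|w)=m(a+t|w)\{\rho(a+t)+r(t|w)\},\qquad r\ge0,\qquad r(t|w)=0\ \text{ for } t\ge\tau(w). \tag{3}$$

Here $m>0$ is a known working table. It may be the official life table, or simply $m\equiv1$. The function $\rho\ge0$ is unknown and need not be smooth. Model (1) is the case $\rho\equiv1$ with $m=\lambda_{\rm pop}$. We write $u=\tau(w)-t$ for the time remaining until cure.

The covariates lie in $\mathcal W=[a_-,a_+]\times\mathcal Z$, where $\mathcal Z$ is a compact, possibly finite, subset of a Euclidean space. We assume $a_+-a_->2t_3$ and put $\mathcal W^\circ=[a_-+t_3,\,a_+-t_3]\times\mathcal Z$.

The TNEH belongs to a class $\mathcal T$. This class consists of all functions $\mathcal W\to[t_1,t_2]$ that are $\tfrac12$-Lipschitz in $a$ and have one of the following two forms.

- **Linear case.** $\tau(w)=\eta^T\phi(w)$. The coordinates of $\phi$ are known, continuous and linearly independent on $\mathcal W^\circ$, and the first equals 1. The target set is $\mathcal W^*=\mathcal W$, and we put $s=\infty$.
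- **Smooth case.** $\tau$ depends only on $a$ and is Hölder with exponent $s\ge1$ and constant $L$. That is, its derivative of order $\lceil s\rceil-1$ is Hölder with exponent $s-\lceil s\rceil+1$ and constant $L$. The target set is $\mathcal W^*=\{a^*\}\times\mathcal Z$, for a given age $a^*\in(a_-+t_3,\,a_+-t_3)$.

Write $\|f\|_U=\sup_U|f|$. Errors are measured by $D(\sigma,\tau)=\|\sigma-\tau\|_{\mathcal W^*}$.

Coverage will rest on one condition, which involves two constants $\kappa\in(0,1]$ and $p\ge0$.

**(A1)** If $(t,w)$ and $(t',w')$ have the same attained age, with $t,t'>t_0$ and remaining times $u,u'>0$, then
$$r(t|w)\ge\kappa\,\min(1,u/u')^p\,r(t'|w').$$

Precision will be studied under two further conditions, which involve a constant $H\ge1$.

**(A2)** There is a nondecreasing *profile* $\ell:(0,\infty)\to(0,H]$, with $\ell(u)/u^p$ nonincreasing, such that
$$\ell(u)\le r(t|w)\le H\ell(u)\qquad\text{for } t>t_0,\ u>0.$$

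**(A3)** The functions $m$ and $\rho$ take values in $[1/H,H]$. So does the density of $W$ with respect to $\mathrm{Leb}\otimes\nu$, where $\nu$ is a probability with support $\mathcal Z$. Also $\mathbb P(T=t_3|W)\ge1/H$.

**Remark 1.**

(i) Condition (A2) implies (A1) with $\kappa=1/H$. It allows $r$ to be discontinuous, to have any number of local extrema, and to depend on the covariates in any way within the factor $H$.

(ii) The profile may be constant, so that cure is abrupt. It may also be a power of $u$, a power with logarithmic factors, or a function whose order changes from one scale to the next.

(iii) Without a life table, the prior bound $\tau\le t_2$ cannot be dropped. A constant $r$ that lasts through the whole follow-up can be absorbed into $\rho$. Section 4.3 removes this bound when the table is trusted.

### 2.2 Estimation of the time-to-cure

A candidate $\sigma\in\mathcal T$ is too early if some excess mortality remains just after it. It is too late if the excess has already disappeared just before it. We test both possibilities at a sequence of resolutions.

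**Resolution levels.** Choose $0<h_0\le\min\{1,(t_1-t_0)/2\}$, and put $h_j=2^{-j}h_0$ and $v_j=2^{-j/s}$ for $j\ge0$. Each level $j$ has covariate sets $V_j\subset U_j$.

- In the linear case, $V_j=\mathcal W^\circ$ and $U_j=\mathcal W$. Let $K'$ satisfy $\|f\|_{\mathcal W}\le K'\|f\|_{\mathcal W^\circ}$ for every $f=\eta^T\phi$.
- In the smooth case, $V_j=\{w:|a-a^*|\le bv_j\}$, where $b>0$ is small enough that $V_0\subset\mathcal W^\circ$. Put $U_0=\mathcal W$, $U_j=V_{j-1}$ for $j\ge1$, and $K'=1$. We also require $h_0\le b(2^{1/s}-1)/32$.

Put $K_0=t_2/h_0$, $K_j=10K'+1$ for $j\ge1$, and $K=2\max(K_0,K_1)+2$.

Cover $V_j$ by a family $\mathcal B_j$ of $k$ *blocks*, with $k$ independent of $j$. The blocks are chosen so that, for all $\sigma,\sigma'\in\mathcal T$,

$$\|\sigma-\sigma'\|_{U_j}\le K_jh_j\quad\Longrightarrow\quad \sigma-\sigma'\text{ varies by at most } h_j \text{ on each block.} \tag{4}$$

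Lemma 1 constructs such blocks. Let $\mathcal T_j$ be a maximal subset of $\mathcal T$ whose members are more than $h_j$ apart in $\|\cdot\|_{U_j}$. Let $q_j(\sigma)$ be its first member within $h_j$ of $\sigma$, in some fixed order. Only the finitely many levels with $nv_jh_j\ge1$ are used.

**Comparisons at equal attained age.** Fix a level $j$, a function $q\in\mathcal T_j$ and a block $B\in\mathcal B_j$. Write $h=h_j$ and $t_F=\max\{t_0,\,q-(K_j+2)h\}$. Define four *windows* of points $(t,w)$:

$$\begin{aligned}
G^+&=\{w\in B,\ q+h<t\le q+2h\}, & G^-&=\{w\in B,\ \max(t_0,q-3h)<t\le q-2h\},\\
F&=\{w\in U_j,\ t_F<t\le t_F+h\}, & R&=\{t>t_2\}.
\end{aligned}$$

They lie just after $q$, just before $q$, farther before $q$, and among patients known to be cured.

A *contrast* gives coefficients $\theta_G$ to two or three windows. We use the following ones, where $N\ge1$ is an integer.

| Statistic | $G^+$ | $G^-$ | $F$ | $R$ | Large when |
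|---|---|---|---|---|---|
| $\mathcal E^+_{j,B}(q)$ | $1$ | | | $-1$ | $q$ is too early |
| $\mathcal E^-_{j,B,N}(q)$ | | $-1$ | $1/N$ | $1-1/N$ | $q$ is too late |
| $\mathcal E^0_j(q)$ | | | $1$ | $-1$ | the excess is visible at level $j$ |

Split the sample into two halves of size $n$. The statistics $\mathcal E^0$ are computed on the first half, and $\mathcal E^\pm$ on the second.

At attained age $x$, let $Y_i(x)=1\{A_i<x\le A_i+T_i\}$, and let $1_{i,G}(x)$ indicate that $(x-A_i,W_i)\in G$. With $G$ ranging over the windows of the contrast, put

$$M_G(x)=\sum_iY_i(x)\,m(x|W_i)\,1_{i,G}(x),\qquad M=\min_GM_G,\qquad g_i=M\sum_G\frac{\theta_G\,1_{i,G}}{M_G}.$$

Set $g_i=0$ when $M=0$. In all cases $|g_i|\le1$. The statistic of the contrast is

$$\mathcal E=\prod_{i:\Delta_i=1}\{1+\epsilon_j\,g_i(A_i+T_i)\},\qquad \epsilon_j=(4nv_jh_j)^{-1/2}\le\tfrac12. \tag{5}$$

The coefficients of each contrast sum to zero, and this eliminates $\rho$ exactly.

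**Combining the levels.** Let

$$\tilde\omega_j(\sigma)=\frac1{\max\{1,\log\mathcal E_j^0(q_j(\sigma))\}},\qquad \omega_j(\sigma)=\tilde\omega_j(\sigma)\,1\Big\{\sum_{i\le j}\tilde\omega_i(\sigma)\le1\Big\}.$$

By construction $\sum_j\omega_j(\sigma)\le1$. The evidence against $\sigma$ is

$$\Gamma_N(\sigma)=\sum_j\frac{\omega_j(\sigma)}{2k}\sum_{B\in\mathcal B_j}\big\{\mathcal E^+_{j,B}(q_j(\sigma))+\mathcal E^-_{j,B,N}(q_j(\sigma))\big\}.$$

The confidence set and the estimator are

$$\mathcal C_N=\{\sigma\in\mathcal T:\Gamma_N(\sigma)<1/\alpha\},\qquad (\widehat N,\widehat\tau)\in\arg\min_{N\ge1,\ \sigma\in\mathcal T}\{N+\log^+\Gamma_N(\sigma)\}. \tag{6}$$

The interval for $\tau(w)$ runs from $\inf_{\sigma\in\mathcal C_N}\sigma(w)$ to $\sup_{\sigma\in\mathcal C_N}\sigma(w)$.

Since $\Gamma_N$ depends on $\sigma$ only through the tuple $(q_j(\sigma))_j$, both definitions in (6) involve a finite search. We break ties by a fixed rule. The estimator does not use $\kappa$, $p$, $H$, $\ell$ or $\rho$.

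**Remark 2.** Products over risk sets such as (5) are used as test martingales by ter Schure et al. (2020). Building estimators from tests on nets follows Birgé (2006). The weights $\omega_j$ are what avoids a logarithmic loss. They spend almost nothing on levels where the excess is obvious, and save the error budget for the last few levels where it can still be seen.

## 3 Performance of the procedure

### 3.1 Coverage and precision

**Theorem 1.** *Assume (3), $\tau\in\mathcal T$ and (A1). For every $n$ and every $N\ge K^p/\kappa$,*
$$\mathbb P(\tau\in\mathcal C_N)\ge1-\alpha .$$
*This holds for every $\rho$, every covariate distribution and every censoring distribution.*

Precision is governed by the unique solution $\delta_n$ of

$$n\,\delta_n^{\,1+1/s}\,\ell(\delta_n)^2=1, \tag{7}$$

where $1/s=0$ in the linear case.

**Theorem 2.** *Assume (3), $\tau\in\mathcal T$, (A2) and (A3). For all $n$, $N$ and $\alpha$,*

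$$\mathbb E\,D(\widehat\tau,\tau)\le C\delta_n,\qquad \mathbb E\sup_{\sigma\in\mathcal C_N}D(\sigma,\tau)\le C\{N^6+\log^3(1/\alpha)\}\,\delta_n,$$

*where $\sup\emptyset=0$. The constant $C$ depends only on $H$, $p$, $\nu$ and the fixed ingredients of Section 2. In particular it does not depend on $n$, $\ell$, $\rho$ or $\tau$.*

One procedure thus attains the precision $\delta_n$ for all profiles at once.

### 3.2 Limits of any procedure

Following Cai, Low, and Xia (2013), we bound the length of valid intervals at each individual law, rather than in the worst case.

**Theorem 3.** *Let the law $\mathbb P$ satisfy the assumptions of Theorem 2. Suppose that $\tau\ge t_1+c_*$ for some $c_*>0$. In the smooth case, suppose also that the Lipschitz and Hölder constants of $\tau$ are at most $\frac12-c_*$ and $L-c_*$. Fix $\alpha<\frac12$ and $w^*\in\mathcal W^*$.*

*There is a constant $c>0$, not depending on $n$, $\ell$ or $\rho$, with the following property. For each $n$ there is a law $\mathbb P'$ with the same $m$, $\rho$ and $\ell$, satisfying the assumptions of Theorem 2 with $2^pH$ in place of $H$, such that:*

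*(i) every estimator of the TNEH at $w^*$ has mean absolute error at least $c\min(\delta_n,1)$ under $\mathbb P$ or under $\mathbb P'$;*

*(ii) every interval that covers it with probability at least $1-\alpha$ under both laws has expected length at least $c\min(\delta_n,1)$ under $\mathbb P$.*

The two laws share $\rho$ and $\ell$. Knowing the true life table and the profile can therefore improve on Theorem 2 by at most a constant factor. Part (ii) applies to every interval that is valid under (A1) with $\kappa\le2^{-p}/H$.

Unlike the estimator, the interval requires a prior value of $\kappa$. This cannot be avoided, for a reason that goes back to Donoho (1988).

**Proposition 1.** *Let $\mathbb P$ satisfy the assumptions of Theorem 2, and let $\tau+\xi\in\mathcal T$ for some $\xi>0$. Suppose that $\overline\tau$ is an upper confidence bound of level $1-\alpha$ for the TNEH at $w^*$, valid under every law (3) that has the same $m$ and $\rho$ and satisfies (A1) for some $\kappa>0$. Then, for every $n$,*
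$$\mathbb P\{\overline\tau\ge\tau(w^*)+\xi\}\ge1-\alpha .$$

**Remark 3.**

(i) Lower bounds need no condition on the shape. If the terms $\mathcal E^-$ are deleted from $\Gamma_N$, Theorem 1 holds without (A1). When $\mathcal T$ consists of constants, the proof of Theorem 2 shows that the resulting lower bound falls short of $\tau$ by $O(\delta_n)$ on average.

(ii) Suppose that $N\to\infty$ arbitrarily slowly with $n$. Then the intervals are eventually valid at each fixed law satisfying (A2), with no prior constant, at the cost of the factor $N^6$.

## 4 Illustrative examples

### 4.1 Flexible excess hazards

Take $t_0>0$, and multiply (2) by any function of $(t,w)$ that is bounded away from zero and infinity. If $\gamma$ is bounded, (A2) holds with $\ell(u)$ proportional to $\min(u,1)^{\beta-1}$. The optimal precision is then

$$\delta_n\asymp n^{-1/(2\beta-1)}\quad\text{(linear case)},\qquad \delta_n\asymp n^{-1/(2\beta-1+1/s)}\quad\text{(smooth case)},$$

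and $\widehat\tau$ attains it without knowing $\beta$.

Boussari et al. (2021) suggest using the last knot of the spline model of Andersson et al. (2011) as the TNEH. Suppose that this excess hazard is positive up to the knot and that the third derivative of the spline jumps there. It then vanishes like $u^2$, so in the linear case the knot is estimated at rate $n^{-1/5}$.

The lower bound also matters in practice. For testicular cancer, Boussari et al. report $\widehat\beta=8.4$, which corresponds to $\delta_n\asymp n^{-1/15.8}$. At this rate, halving the interval takes about 57,000 times as many patients. When the excess fades this gently, a narrow interval for the TNEH has to rest on assumptions stronger than (A2).

### 4.2 A random time-to-cure

Let each patient have an individual TNEH $\tau(w)-\zeta$. The random effect $\zeta\ge0$ is independent of the covariates and of censoring, and $\mathbb P(\zeta\le u)\asymp u^\chi$ as $u\downarrow0$. Then $\tau(w)$ is the time by which all patients with covariates $w$ are cured.

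Suppose that the individual excess $r_\zeta$ lies between two constant multiples of $(u-\zeta)_+^{\beta-1}$ for $t>t_0$, and that the individual net survival $S_\zeta$ is bounded away from zero. The observed hazard has the form (3), with

$$r=\frac{\mathbb E(r_\zeta S_\zeta)}{\mathbb E(S_\zeta)}\asymp\mathbb E(u-\zeta)_+^{\beta-1}\asymp u^{\beta-1+\chi}.$$

The last step holds because the expectation lies between $(u/2)^{\beta-1}\mathbb P(\zeta\le u/2)$ and $u^{\beta-1}\mathbb P(\zeta\le u)$.

So (A2) holds. In the linear case, $\widehat\tau$ has error of order $n^{-1/(2\beta+2\chi-1)}$, and no model for $\zeta$ is needed.

### 4.3 Testing for cure by a given date

Suppose now that the life table is correct, so that $\rho\equiv1$. Let $\tau$ be a constant in $[t_1,\infty]$, so that cure may come after the end of follow-up, or never. Assume (A1), reading $u/u'$ as 1 when $\tau=\infty$.

For each patient still under observation at $t_2$, replace the rest of the record by a lifetime simulated from $m$ and censored at $t_3$. The completed data follow (3) with TNEH $\min(\tau,t_2)$. They still satisfy (A1), because subtracting the same amount from $u$ and $u'$ cannot increase $\min(1,u/u')$.

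Fix $T^*<t_2$ and $N\ge K^p/\kappa$. Declare cure by $T^*$ when $\mathcal C_N\subset[t_1,T^*]$. By Theorem 1, a false declaration has probability at most $\alpha$, for every $n$. If the completed data satisfy (A2) and (A3), Theorem 2 shows that the power tends to one whenever $(T^*-\tau)/\delta_n\to\infty$.

## 5 Concluding remarks

The time-to-cure can be estimated from the patients' own records, without a parametric excess hazard and without a life table. Equation (7) gives the attainable precision. A claim that patients are not yet cured needs no assumption on the shape of the excess hazard. A claim that they are cured needs a stated bound on how fast the excess can fade.

The results have limits.

- We have not optimized the constants, and they can be large. We report no numerical study, so the length of the intervals at registry sample sizes remains to be assessed.
- The procedure adapts to the excess hazard, but it takes the smoothness $s$ of the TNEH as given.
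- In the smooth case, ages near the ends of the observed range are excluded, because they can lack comparators of the same attained age.
- The unknown factor $\rho$ depends only on attained age. Effects of sex or calendar period on background mortality must be carried by $m$, or handled by analysing strata separately.

## Appendix: Proofs

The letters $c$ and $C$ denote positive constants that may change from line to line. They have the dependence stated in Theorem 2. Call $q\in\mathcal T_j$ *close* if $\|q-\tau\|_{U_j}\le K_jh_j$.

### A.1 Blocks and windows

**Lemma 1.**

*(a) Blocks satisfying (4) exist, and each has $(\mathrm{Leb}\otimes\nu)$-measure at least $cv_j$.*

*(b) Each $\mathcal T_j$ is finite, and at most $C$ of its members are close.*

*(c) Suppose that $D(\sigma,\tau)>5K'h_J$. Then there are $j\le J$ and $B\in\mathcal B_j$ such that $q_i(\sigma)$ is close for all $i\le j$, and $q_j(\sigma)-\tau$ is either at most $-3h_j$ throughout $B$ or at least $3h_j$ throughout $B$.*

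**Proof.** Each $\mathcal T_j$ is finite because $\mathcal T$ is totally bounded in the uniform norm.

Consider first the linear case. The function $\phi$ is uniformly continuous, and $\|\eta^T\phi\|_{\mathcal W}$ is a norm in $\eta$. Hence $\mathcal W^\circ$ has a finite cover by nonempty relatively open sets, on each of which every $f=\eta^T\phi$ varies by at most $\|f\|_{\mathcal W}/K$. These sets have positive measure, which gives (a). Part (b) is the usual packing bound in finite dimension.

In the smooth case, let $f$ be a difference of two members of $\mathcal T$ with $\|f\|_{U_j}\le K_jh_j$. We claim that $f$ is $(Ch_j/v_j)$-Lipschitz on $U_j$.

If $j=0$ or $s=1$, this holds because $f$ is 1-Lipschitz and $h_j/v_j=h_0$. Otherwise, let $Q$ be the Taylor polynomial of $f$ at $a^*$ of degree $\lceil s\rceil-1$. The ages in $U_j$ form an interval of length of order $v_j$, and $v_j^s=h_j/h_0$. So on $U_j$ we have $|f-Q|\le Ch_j$ and $|f'-Q'|\le Ch_j/v_j$. Then $|Q|\le Ch_j$ on $U_j$, and Markov's inequality for polynomials gives $|Q'|\le Ch_j/v_j$. This proves the claim.

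Splitting $V_j$ into $k$ equal age intervals, with $k$ large, now gives (a). For (b), rescale the ages in $U_j$ to $[0,1]$. For close $q$, the functions $(q-\tau)/h_j$ are uniformly bounded, uniformly Lipschitz and more than 1 apart. Their number is therefore bounded.

For (c), put $f=\sigma-\tau$. In both cases $D(\sigma,\tau)\le K'\|f\|_{V_J}$. So there is a first level $j\le J$ with $\|f\|_{V_j}>5h_j$. For $1\le i\le j$,

$$\|f\|_{U_i}\le K'\|f\|_{V_{i-1}}\le10K'h_i=(K_i-1)h_i .$$

Also $\|f\|_{U_0}\le t_2-t_1\le(K_0-1)h_0$. Hence $q_i(\sigma)$ is close for every $i\le j$.

Some block of $\mathcal B_j$ contains a point where $|f|>5h_j$. By (4), on that block $f$ has constant sign and $|f|>4h_j$. Since $\|q_j(\sigma)-\sigma\|_{U_j}\le h_j$, part (c) follows. ∎

We shall also use the following fact. If $q$ is close, then

$$h_j\le u\le Kh_j\quad\text{on }F. \tag{8}$$

To see this, write $h=h_j$. If $t_F=t_0$, then $u\ge t_1-t_0-h\ge h$. Otherwise $u\ge\tau-q+(K_j+1)h\ge h$. In both cases $u\le\tau-q+(K_j+2)h\le Kh$.

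### A.2 Proof of Theorem 1

Use attained age as the time scale, and put all covariates and censoring times in the initial $\sigma$-field. The process counting the death of patient $i$ has intensity $Y_i\lambda_i$, where $\lambda_i(x)=\lambda_{\rm obs}(x-A_i|W_i)$. Almost surely no two of these processes jump together.

For bounded predictable processes $f_i>-1$,

$$\mathbb E\Big[\prod_{i:\Delta_i=1}\{1+f_i(A_i+T_i)\}\ \exp\Big(-\int\sum_if_iY_i\lambda_i\,dx\Big)\Big]\le1. \tag{9}$$

Indeed, the bracket is the terminal value of a Doléans exponential, which is a nonnegative local martingale started at 1 (Andersen et al., 1993, Chapter II).

The $g_i$ are predictable. When $M(x)>0$, let $\bar r_G(x)$ be the mean of $r$ over the patients at risk in $G$ at age $x$, weighted by $m$. All windows lie in $t>t_0$, and $\sum_G\theta_G=0$. Hence (3) gives

$$\sum_ig_iY_i\lambda_i=M\sum_G\theta_G(\rho+\bar r_G)=M\mu,\qquad\text{where }\ \mu=\sum_G\theta_G\bar r_G. \tag{10}$$

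Taking $f_i=\epsilon_jg_i$ in (9), we see that $\mathbb E\,\mathcal E\le1$ whenever $\mu\le0$.

Now let $q=q_j(\tau)$, so that $\|q-\tau\|_{U_j}\le h_j$. Then $r=0$ on $G^+$ and on $R$, so $\mu=0$ for $\mathcal E^+$.

On $G^-$ we have $u\ge h_j$. By (8) and (A1), $\bar r_{G^-}\ge\kappa K^{-p}\bar r_F\ge\bar r_F/N$. So $\mu=\bar r_F/N-\bar r_{G^-}\le0$ for $\mathcal E^-$.

The weights $\omega_j(\tau)$ sum to at most 1 and are independent of the second half of the sample. Therefore

$$\mathbb E\,\Gamma_N(\tau)\le1\qquad\text{for }N\ge K^p/\kappa, \tag{11}$$

and Markov's inequality completes the proof. ∎

### A.3 Proof of Theorem 2

**Lemma 2.** *Fix $j$, $q\in\mathcal T_j$ and $B\in\mathcal B_j$, and write $h=h_j$. Let $G$ be one of $G^+$, $G^-$ and $G^0=\{w\in B,\ q-h<t\le q\}$. Suppose that $G$ has width $h$ in $t$ for every $w\in B$, and that it lies in $t_0<t\le t_2$. Then, in either half of the sample and with probability at least $1-Ce^{-cnh}$,*

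$$\int\min(M_G,M_F,M_R)\,dx\ge c\,nv_jh .$$

**Proof.** Let $\pi_G(x)$ be the probability that a patient is at risk and in $G$ at age $x$. Define $\pi_F$ and $\pi_R$ in the same way. By (A3), each of these is within constant factors of the measure of the set of $w$ for which $(x-a,w)$ lies in the window and $x-a\le t_3$.

For fixed $z$, the map $a\mapsto a+q(a,z)$ has slopes in $[\frac12,\frac32]$. It follows that $\pi_G\le Ch$, and that $\pi_G$ vanishes outside an interval of length $Cv_j$. By Lemma 1(a), $\int\pi_G\,dx\ge cv_jh$. So for a small enough constant $c_1$, the set $I=\{x:\pi_G(x)\ge c_1h\}$ has measure at least $cv_j$.

Fix $x\in I$. Then $x=a+t$ for some $(t,(a,z))\in G$. Since $B\subset\mathcal W^\circ$, we have $[x-t_3,\,x-t_0]\subset[a_-,a_+]$. This gives $\pi_R(x)\ge c$.

For each $z'$, the map $a'\mapsto x-a'-t_F(a',z')$ is decreasing and $\frac32$-Lipschitz. It is at least $h$ at $a'=x-t_2$, and at most 0 at $a'=x-t_0$. So it lies in $(0,h]$ on an interval of length at least $2h/3$.

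These points $(a',z')$ belong to $U_j$. This needs checking only in the smooth case with $j\ge1$. There $|x-a-q(a)|\le3h$ and $|x-a'-q(a')|\le13h$, so that

$$|a-a'|\le32h\le b(v_{j-1}-v_j).$$

Hence $\pi_F(x)\ge ch$.

The three numbers at risk at age $x$ are binomial, with means at least $cnh$. By Chernoff's bound, $\min(M_G,M_F,M_R)(x)\ge cnh$ except with probability $3e^{-cnh}$. By Fubini's theorem and Markov's inequality, the exceptional ages fill more than half of $I$ with probability at most $6e^{-cnh}$. ∎

Put $S_j=nv_jh_j\ell(h_j)^2$. Since $\ell$ is nondecreasing,

$$S_i\ge2^{j-i}S_j\qquad\text{for } i\le j. \tag{12}$$

**Lemma 3.** *If $S_j\ge C$, then level $j$ is used. Moreover, with probability at least $1-C\exp(-cS_j^{1/3})$, the following hold for all close $q\in\mathcal T_j$ and all $B\in\mathcal B_j$:*

*(a) $cS_j^{1/2}\le\log\mathcal E_j^0(q)\le CS_j^{1/2}$;*

*(b) if $q\le\tau-3h_j$ on $B$, then $\log\mathcal E^+_{j,B}(q)\ge cS_j^{1/3}$;*

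*(c) if $q\ge\tau+3h_j$ on $B$, then $\log\mathcal E^-_{j,B,N}(q)\ge cS_j^{1/3}$ for all $N\le S_j^{1/6}$.*

**Proof.** Write $h=h_j$, $\epsilon=\epsilon_j$, $S=S_j$ and $\overline M=\int M\,dx$. Since $nv_jh\ge S/H^2$, the level is used. For the same reason, both $nh$ and $nv_j$ are at least $cS$. In cases (a) and (b), put $N=1$.

*The drift.* In all three cases $\mu\ge\ell(h)/N$ whenever $M>0$:

- in (a), this follows from (8) and (A2);
- in (b), we have $u\ge h$ on $G^+$;
- in (c), we have $r=0$ on $G^-$, so $\mu=\bar r_F/N$, and (8) applies.

Lemma 2 applies with $G^0$, $G^+$ and $G^-$ respectively. Thus $\overline M\ge cnv_jh$, except with probability $Ce^{-cS}$.

*Lower bounds.* Since $|g_i|\le1$, $\sum_G|\theta_G|=2$ and $\rho+r\le2H^2$, we have $\sum_ig_i^2Y_i\lambda_i\le4H^2M$. Apply (9) to

$$f_i=(1+\epsilon g_i)^{-1}-1\le-\epsilon g_i+2\epsilon^2g_i^2 .$$

By (10) and Markov's inequality, with probability at least $1-e^{-y}$,

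$$\log\mathcal E\ge\{\epsilon\,\ell(h)/N-8H^2\epsilon^2\}\,\overline M-y .$$

Now $\ell(h)/(N\epsilon)=2S^{1/2}/N\ge2S^{1/3}$, which exceeds $16H^2$ when $S$ is large. So the right side is at least $c_2S^{1/2}/N-y$, for a constant $c_2>0$. The choice $y=c_2S^{1/2}/(2N)$ gives all three lower bounds.

*Upper bound in (a).* By (8) and (A2), $\mu\le H\ell(Kh)\le HK^p\ell(h)$. Each patient spends time at most $h$ in $F$, so

$$\overline M\le Hh\,\#\{i:W_i\in U_j\}.$$

This count is binomial with mean at most $Cnv_j$. Hence $\overline M\le Cnv_jh$, except with probability $e^{-nv_j}$. Applying (9) with $f_i=\epsilon g_i$ gives

$$\log\mathcal E^0\le C\epsilon\,\ell(h)\,\overline M+S^{1/2}\le CS^{1/2},$$

except with further probability $\exp(-S^{1/2})$.

Finally, by Lemma 1(b) there are at most $CS^{1/6}$ triples $(q,B,N)$. A union bound completes the proof. ∎

**Lemma 4.** *There is a constant $C_1$ such that the following holds for all $y\ge C$. With probability at least $1-C\exp(-cy^{1/3})$,*

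$$\log\Gamma_N(\sigma)\ge cy^{1/3}\qquad\text{for all }N\le y^{1/6}\text{ and all }\sigma\in\mathcal T\text{ with }D(\sigma,\tau)>C_1y\delta_n .$$

**Proof.** Take $C_1=\max(t_2/h_0,\,10K')$. If $y\delta_n>h_0$, there is no such $\sigma$. Otherwise, let $J$ be the last level with $h_J\ge y\delta_n$. Then $h_J<2y\delta_n$.

Since $h_0\le1$, we have $v_J\ge h_J^{1/s}$. So (7) and the monotonicity of $\ell$ give $S_J\ge y$. By (12), the conclusions of Lemma 3 hold at all levels $0,\dots,J$, except with probability

$$\sum_{i\ge0}C\exp\{-c(2^iy)^{1/3}\}\le C\exp(-cy^{1/3}).$$

Work on this event, and let $D(\sigma,\tau)>C_1y\delta_n$. Then $D(\sigma,\tau)>5K'h_J$. Take $j$ and $B$ from Lemma 1(c).

The function $q_i(\sigma)$ is close for every $i\le j$. So Lemma 3(a) and (12) give

$$\sum_{i\le j}\tilde\omega_i(\sigma)\le C\sum_{i\le j}S_i^{-1/2}\le CS_j^{-1/2}\le1,$$

because $S_j\ge y$ is large. Hence $\omega_j(\sigma)=\tilde\omega_j(\sigma)\ge cS_j^{-1/2}$.

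One of parts (b) and (c) of Lemma 3 applies to $q_j(\sigma)$ on $B$, and $N\le y^{1/6}\le S_j^{1/6}$. Therefore

$$\Gamma_N(\sigma)\ge cS_j^{-1/2}\exp(cS_j^{1/3}).$$

As $S_j\ge y\ge C$, this is at least $\exp(cy^{1/3})$ for a smaller constant $c$. ∎

**The confidence set.** Let $y\ge C\{N^6+\log^3(1/\alpha)\}$. By Lemma 4,

$$\mathbb P\Big\{\sup_{\sigma\in\mathcal C_N}D(\sigma,\tau)>C_1y\delta_n\Big\}\le C\exp(-cy^{1/3}).$$

Integrating over $y$ gives the second bound of the theorem.

**The estimator.** Put $N_0=\lceil HK^p\rceil$ and $X=N_0+\log^+\Gamma_{N_0}(\tau)$. Condition (A2) implies (A1) with $\kappa=1/H$, so (11) gives

$$\mathbb P(X>y^{1/6})\le\exp(N_0-y^{1/6}).$$

Suppose that $X\le y^{1/6}$. By (6), both $\widehat N$ and $\log\Gamma_{\widehat N}(\widehat\tau)$ are then at most $y^{1/6}$. For large $y$ we have $y^{1/6}<cy^{1/3}$. So on the event of Lemma 4 we must have $D(\widehat\tau,\tau)\le C_1y\delta_n$. Hence

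$$\mathbb P\{D(\widehat\tau,\tau)>C_1y\delta_n\}\le C\exp(-cy^{1/6})\qquad\text{for }y\ge C.$$

Integrating over $y$ gives the first bound. ∎

### A.4 Proofs of Theorem 3 and Proposition 1

Consider two laws that differ only in their hazards $\lambda$ and $\lambda'$. The Kullback–Leibler divergence between the two samples is

$$2n\,\mathbb E'\!\int_0^T\Big(\lambda'\log\frac{\lambda'}{\lambda}-\lambda'+\lambda\Big)dt\ \le\ 2n\,\mathbb E\int_0^{t_3}\frac{(\lambda'-\lambda)^2}{\lambda}\,dt. \tag{13}$$

**Proof of Theorem 3.** Here the constants may also depend on $c_*$ and $\alpha$. Let $\xi=c_3\min(\delta_n,1)$, where $c_3\le\min(c_*,1)$ will be chosen small.

In the linear case, put $\tau'=\tau-\xi$. In the smooth case, put

$$\tau'(a)=\tau(a)-\xi\,\psi\Big(\frac{a-a^*}{\Lambda\xi^{1/s}}\Big).$$

Here $\psi$ is infinitely differentiable and supported in $[-1,1]$, with $0\le\psi\le\psi(0)=1$. The Lipschitz and Hölder constants of the perturbation are at most $C/\Lambda$ and $C/\Lambda^s$. Both are below $c_*$ when the constant $\Lambda$ is large.

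In both cases $\tau'\in\mathcal T$, $\tau(w^*)-\tau'(w^*)=\xi$, and $\mathbb P\{\tau'(W)\ne\tau(W)\}\le C\xi^{1/s}$.

Let $u'=\tau'(w)-t$, so that $u-\xi\le u'\le u$. For $t>t_0$, define

$$r'=\begin{cases}0&\text{if }u'\le0,\\ r\,\ell(u')/\ell(u)&\text{if }u'>0\text{ and }u\le2\xi,\\ r&\text{if }u>2\xi.\end{cases}$$

Leave everything else unchanged, and call the resulting law $\mathbb P'$.

When $u>2\xi$ we have $u'\ge u/2$, so $\ell(u')\le\ell(u)\le2^p\ell(u')$. It follows that $\ell(u')\le r'\le2^pH\ell(u')$ for all $u'>0$, which is (A2). Since $r'\le r$, condition (A3) is preserved.

The functions $r$ and $r'$ differ only where $\tau'\ne\tau$ and $0<u\le2\xi$. There they differ by at most $H\ell(2\xi)\le2^pH\ell(\xi)$. By (A3) and (7), the divergence (13) is at most

$$Cn\,\xi^{1+1/s}\ell(\xi)^2\le Cc_3 .$$

By Pinsker's inequality, we can choose $c_3$ so that the total variation distance between the two samples is at most $\varepsilon=(1-2\alpha)/2$.

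The mean absolute errors of any estimator under the two laws then add up to at least $(1-\varepsilon)\xi$. This proves (i).

An interval that is valid under both laws contains both $\tau(w^*)$ and $\tau'(w^*)$ with $\mathbb P$-probability at least $1-2\alpha-\varepsilon=\varepsilon$. Its expected length is therefore at least $\varepsilon\xi$. This proves (ii). ∎

**Proof of Proposition 1.** Put $u'=\tau(w)+\xi-t$. For $t>t_0$, let $r'=r+\varepsilon\,u'^{\,p}\,1\{u'>0\}$.

We have $r\le H^2$, and $r=0$ when $u'\le\xi$. Hence, for $u'>0$,

$$\varepsilon u'^{\,p}\le r'\le(\varepsilon+H^2\xi^{-p})\,u'^{\,p}.$$

The new law therefore has TNEH $\tau+\xi$ and satisfies (A1) for some $\kappa>0$. Under this law, $\overline\tau\ge\tau(w^*)+\xi$ with probability at least $1-\alpha$.

By (13), the total variation distance between the new sample and the original one tends to zero as $\varepsilon\to0$, for fixed $n$. Letting $\varepsilon\to0$ gives the result. ∎
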